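\documentclass[10pt,twocolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ub}{\bar u}
\newcommand{\BJ}{\mathrm{J}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}
\title{Optimal Transfer of Angular Momentum from a Vortex Beam to a Bound Electron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\textbf{An atom on the axis of an optical vortex can take up both the spin and the orbital angular momentum of a photon~\cite{Allen,Babiker}. The resulting selection rule was observed on a quadrupole transition of a trapped ion~\cite{Schmiegelow}, and vortex excitation has since been extended to an octupole clock transition~\cite{Lange}. A trapped atom has a position spread $\sigma$, however, and off the axis some of the angular momentum goes into its motion~\cite{Afanasev2018,Recoil,Stopp}. For the usual Laguerre-Gaussian beam of wavenumber $k$, the rule fails with a probability of order $(k\sigma)^2$. Here we determine theoretically the smallest failure probability over all vortex fields, for multipole transitions of every rank $L\geq2$. It is of order $(k\sigma)^8$ for $\Delta m\neq\pm1$. We obtain the sharp coefficient and construct fields that attain it within any numerical aperture. The only exceptions are the quadrupole line with $\Delta m=0$ and the lines with $3\Delta m^2=L(L+1)$, for which the optimum is of order $(k\sigma)^4$. For the $\Delta m=2$ line of $^{40}$Ca$^+$ and $\sigma=60$~nm, the calculated error falls from about $10^{-1}$ to about $10^{-5}$ without further cooling, and the ion remains at a dark point of the field.}

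A multipole transition of rank $L$ couples to $2L+1$ combinations of field derivatives, one for each change $\Delta m$ of the magnetic quantum number. Their dependence on position has been calculated for Bessel, Laguerre-Gaussian (LG) and cylindrically polarized beams~\cite{Afanasev2013,Schulz,Ramakrishna,Verde} and for polariton vortices~\cite{Machado}, and it has been measured with a single ion~\cite{Afanasev2018}. The accompanying transfer of angular momentum to the center of mass is also understood~\cite{Recoil,Stopp,Barnett,Peshkov}. These studies evaluate given families of beams. Closest to our question is the work of Campbell~\cite{Campbell}, who showed that two interfering plane waves can isolate the $\Delta m=2$ quadrupole component at a point. Forbes \textit{et al.}~\cite{Forbes} have stressed that transversality ties the relevant field gradients to one another. We ask how well one component can be isolated over the whole wave packet of the atom, when the field is restricted only by Maxwell's equations.

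We consider a single electric or magnetic multipole transition, driven by monochromatic propagating light with total angular momentum $q\hbar$ per photon along the quantization axis $z$. The beam profile and the mixture of helicities are arbitrary, and no paraxial approximation is made. For an atom at $\br$, the amplitude of the line $\Delta m=p$ is a Clebsch-Gordan coefficient times a function $\Omega_p(\br)$ of the field alone (see methods). The atom has a centered Gaussian position distribution, as in a thermal state of a harmonic trap. Its rms width is $\sigma$ along $x$ and $y$ and $\tau\sigma$ along $z$, and we write $\eta=k\sigma$. The error of the selection rule $\Delta m=q$ is
\begin{equation}
\varepsilon=\frac{\sum_{p\neq q}w_p\av{|\Omega_p|^2}}{\av{|\Omega_q|^2}} .
\label{eq:eps}
\end{equation}
The brackets denote the position average, and $w_p$ is the squared Clebsch-Gordan coefficient of line $p$ divided by that of line $q$. We assume that all $w_p$ are positive. They equal one for an unpolarized atom. For $q=2$ on the $S_{1/2}\to D_{5/2}$ transition they are $(3+p)/5$ from $m_J=+\frac12$ and $3-p$ from $m_J=-\frac12$.

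By completeness of the motional states, each average in Eq.~(\ref{eq:eps}) is a line strength summed over all sidebands. Under weak, spectrally flat excitation, $\varepsilon/(1+\varepsilon)$ is therefore the probability that the electron does not receive exactly the angular momentum of the absorbed photon.

A weakly focused, circularly polarized LG$_0^1$ beam with $q=2$ gives $\varepsilon=w_1\eta^2/2$, whatever its waist. If the 60~nm spread quoted in Ref.~\cite{Schmiegelow} is taken as the width per axis, then $\eta=0.517$ at 729~nm and $\eta^2/2=0.13$. That experiment bounded the forbidden amplitudes by 3\% of the coupling to a Gaussian beam, which was 13 times the vortex coupling. The bound corresponds to a relative line strength of $(0.03\times13)^2\approx0.15$, of the same size. The two-wave scheme of Ref.~\cite{Campbell} has a smaller error, but it is still of order $\eta^2$ (Table~\ref{tab:fields}).

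Let $\varepsilon_{\min}$ be the infimum of $\varepsilon$ over all fields of angular momentum $q$ at a given $\eta$. For $q=\pm1$ a plane wave along $z$ gives $\varepsilon=0$. Our main result covers every other line.

\textit{Theorem. Let $L\geq2$, $|q|\leq L$ and $q\neq\pm1$. Fix $\tau>0$ and the weights $w_p>0$, and let $\eta\to0$.}

\textit{(i) If $(L,q)\neq(2,0)$ and $3q^2\neq L(L+1)$, then}
\begin{equation}
\varepsilon_{\min}=C\,\eta^8\,[1+O(\eta^4)],
\label{eq:main}
\end{equation}
\textit{where $C>0$ is given by Eq.~(\ref{eq:Cgeneral}).}

\textit{(ii) In the remaining cases, $\varepsilon_{\min}$ lies between two positive multiples of $\eta^4$.}

\textit{(iii) Both statements still hold, with the same $C$, if the wave vectors are confined to any fixed open interval of polar angles.}

\textit{(iv) For fields of a single helicity, $\varepsilon$ is bounded below by a fixed positive multiple of $\eta^4$.}

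For an isotropic distribution and equal weights, the quadrupole lines $\Delta m=\pm2$ have
\begin{equation}
C=\frac{7}{2790}\approx2.51\times10^{-3}.
\end{equation}
An octupole transition has $C\approx1.20\times10^{-3}$ for $\Delta m=\pm3$ and $C\approx1.05\times10^{-3}$ for $\Delta m=0$. Its lines $\Delta m=\pm2$ are exceptional, and the next solution of $3q^2=L(L+1)$ is $(L,|q|)=(48,28)$. Part (iv) shows that no shaping of a purely circularly polarized beam can reach the optimum in (i). The limit also constrains fields without a definite angular momentum: for all of them, the numerator of Eq.~(\ref{eq:eps}) is at least $\varepsilon_{\min}|\av{\Omega_q}|^2$, where $\av{\Omega_q}$ is the mean carrier amplitude.

The exponent can be understood from the multipole content of the light. A pure multipole wave of rank $L$ produces amplitudes that are even in $\br$, so the forbidden ones begin at second order. Adding waves of ranks $L\pm1$ and $L\pm2$ cancels the second order as well. In the exceptional cases this cancellation also removes the allowed amplitude at the origin. At fourth order the same happens for every line in the theorem: if all forbidden amplitudes are $O(r^5)$, then $\Omega_q(0)=0$.

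\begin{table}[t]
\caption{Error of the rule $\Delta m=2$ on a quadrupole transition, for an isotropic distribution and equal weights. The last column is the leading term at $\eta=0.517$. All entries are derived in the methods.}
\label{tab:fields}
\begin{ruledtabular}
\begin{tabular}{lcc}
Field & Leading term & Value\\
\hline
Circular LG$_0^1$ beam~\cite{Schmiegelow} & $\eta^2/2$ & $1.3\times10^{-1}$\\
Two plane waves~\cite{Campbell} & $\eta^2\sin^2(\pi/8)$ & $3.9\times10^{-2}$\\
Circular Bessel, $60^\circ$ & $3\eta^4/64$ & $3.4\times10^{-3}$\\
Azimuthal, $30^\circ$ and $60^\circ$ & $0.0076\,\eta^8$ & $3.9\times10^{-5}$\\
Azimuthal, $90^\circ$ & $\eta^8/384$ & $1.33\times10^{-5}$\\
Optimum & $7\eta^8/2790$ & $1.28\times10^{-5}$
\end{tabular}
\end{ruledtabular}
\end{table}

For the $\Delta m=2$ quadrupole line, a simple field is nearly optimal. A plane wave whose direction and polarization are both perpendicular to $z$ is known to drive only $\Delta m=\pm2$~\cite{James,Campbell}. A ring of such waves with phase $e^{2i\varphi}$ is the $90^\circ$ limit of an azimuthally polarized Bessel beam. For every $\eta$ and $\tau$ it gives
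\begin{equation}
\varepsilon=w_{-2}\,\frac{I_4(\eta^2)}{I_0(\eta^2)},
\label{eq:ring}
\end{equation}
where $I_n$ is a modified Bessel function. For equal weights and $\tau=1$, the leading coefficient $1/384$ is within 4\% of the optimum. For $^{40}$Ca$^+$ at $\eta=0.517$, replacing the LG beam by the ring lowers $\varepsilon$ from $0.11$ to $2.6\times10^{-6}$ for $m_J=+\frac12$, and from $0.27$ to $6.6\times10^{-5}$ for $m_J=-\frac12$.

Two opposed lenses on the $z$ axis also suffice. An azimuthally polarized standing wave of charge two has an error of order $\eta^8$ as soon as its radial profile satisfies one linear condition. The condition can be met with two annuli of opposite sign. The forbidden amplitudes are then $O(r^4)$ in every direction, so the suppression also applies to small centering errors and to traps without axial symmetry.

The improvement costs optical power. With illumination from all directions, a mixture of three multipole waves gives $\varepsilon\simeq2.7\times10^{-3}\eta^8$ for equal weights and $\tau=1$. It needs 2.1 times the least power that can produce the same Rabi frequency. With two lenses of half-angle $\theta_0=60^\circ$, the profile condition costs a factor of 8.7 relative to the best unconstrained azimuthal beam. For small apertures this factor grows as $18/\theta_0^4$. Thus part (iii), like other superoscillatory constructions~\cite{Berry}, is of practical use only with strong focusing.

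These fields keep the small ac-Stark shift found in Ref.~\cite{Schmiegelow}. At a given $\Delta m=2$ Rabi frequency, their mean intensity at the ion equals that of the LG beam to leading order in $\eta$, and no field has less (see methods). The shift caused by neighboring Zeeman lines is reduced further. For splittings large compared with the trap and Rabi frequencies it is a linear combination of the forbidden line strengths, so it drops from order $\eta^2$ to order $\eta^8$.

Position spread therefore need not limit the transfer of angular momentum to an electron at the ten percent level, even after Doppler cooling alone. This may be useful where Zeeman lines cannot be resolved, and in interfaces that map the angular momentum of a photon onto an atomic sublevel. Our analysis assumes ideal polarization and alignment and neglects velocity-dependent couplings, and the values quoted are predictions of this model. They could be tested by scanning an ion across the focus, as in Ref.~\cite{Afanasev2018}, and looking for the fourth-order zero of the forbidden Rabi frequencies.

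\begin{center}
\textbf{Methods}
\end{center}

\textbf{Coupling amplitudes.} We set $k=1$ and $\Lambda=L(L+1)$. By reflection symmetry we may take $q\geq0$. A plane wave of helicity $h=\pm1$ along $z$ couples only to $\Delta m=h$. Rotating it into the direction $\bn=(\theta,\varphi)$ gives the amplitudes $e^{-ip\varphi}d^L_{ph}(\theta)e^{i\bn\cdot\br}$, where $d$ is the Wigner matrix~\cite{Schulz,VMK}. A general field of angular momentum $q$ thus gives
\begin{equation}
\Omega_p(\br)=\sum_{h}\int\! dg_h(\theta)\!\int_0^{2\pi}\!\frac{d\varphi}{2\pi}\,
e^{i(q-p)\varphi}d^L_{ph}(\theta)\,e^{i\bn\cdot\br},
\label{eq:field}
\end{equation}
with arbitrary finite complex measures $g_{\pm1}$ on $[0,\pi]$. The extra factor $h$ for magnetic multipoles is absorbed into $g_h$. We call a vector of functions of this form admissible. Its component $q$ is axially symmetric.

Let $\mathbf S$ be the spin-$L$ matrices and $u=(x+iy)/\sqrt2$. The operator $D=\mathbf S\cdot\nabla$ acts as
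\begin{equation}
(D\Omega)_p=p\,\partial_z\Omega_p+\beta_p\partial_u\Omega_{p-1}+\beta_{p+1}\partial_{\ub}\Omega_{p+1},
\label{eq:D}
\end{equation}
where $\beta_p^2=(L+p)(L-p+1)/2$. Each plane wave in Eq.~(\ref{eq:field}) is an eigenvector of $\bn\cdot\mathbf S$ with eigenvalue $h$. Hence
\begin{equation}
D^2\Omega=\nabla^2\Omega=-\Omega,\qquad \nabla^2=\partial_z^2+2\partial_u\partial_{\ub}.
\label{eq:pde}
\end{equation}
The substitution $(\bn,h)\to(-\bn,-h)$ shows that $\Omega(-\br)$ is admissible. So is, therefore, the even part of $\Omega$.

\textbf{Gaussian averages.} Define the smoothed amplitudes $F(\br)=\av{\Omega(\br+\br')}_{\br'}$. Smoothing multiplies $dg_h$ by
\begin{equation}
\exp[-\eta^2(\sin^2\theta+\tau^2\cos^2\theta)/2].
\label{eq:DW}
\end{equation}
It is a bijection of the admissible vectors, so we may optimize over $F$ in place of $\Omega$.

We give polynomials the Bargmann norm~\cite{Bargmann}, in which monomials are orthogonal and $\|u^a\ub^bz^c\|^2=a!\,b!\,c!\,\tau^{2c}$. If $F^{(n)}$ is the homogeneous Taylor term of degree $n$, then
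\begin{equation}
\av{|\Omega_p|^2}=\sum_{n\geq0}\eta^{2n}\|F_p^{(n)}\|^2 .
\label{eq:hermite}
\end{equation}
Indeed, with $\Sigma$ the covariance matrix of the position,
\[
\av{e^{i(\bn-\bn')\cdot\br}}=e^{-\bn\Sigma\bn/2}\,e^{-\bn'\Sigma\bn'/2}\,e^{\bn\Sigma\bn'} .
\]
Expanding the last factor and integrating over the two angular spectra gives Eq.~(\ref{eq:hermite}). The expansion converges uniformly in $\bn$ and $\bn'$. We can now write $\varepsilon=\mathcal B/\mathcal A$, where
\begin{align*}
\mathcal A&=\sum_n\eta^{2n}A_n, & A_n&=\|F_q^{(n)}\|^2,\\
\mathcal B&=\sum_n\eta^{2n}B_n, & B_n&=\sum_{p\neq q}w_p\|F_p^{(n)}\|^2 .
\end{align*}
From here on $\eta\leq1$. The letter $K$ denotes positive constants that depend only on $L$, $q$, $\tau$ and the weights. In particular they are independent of $F$, $n$ and $\eta$.

\textbf{Lower bound on the forbidden strength.} The equation $(D^2-\nabla^2)F=0$ is homogeneous, so it holds for each $F^{(n)}$ separately. Put $f=F_q^{(n)}$. By Eq.~(\ref{eq:D}), the terms containing $f$ in rows $q-2$, $q-1$ and $q$ are, respectively,
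\begin{gather}
\beta_{q-1}\beta_q\,\partial_{\ub}^2f,\qquad (2q-1)\beta_q\,\partial_z\partial_{\ub}f,\label{eq:rows}\\
\big[(q^2-1)\partial_z^2+(\Lambda-q^2-2)\partial_u\partial_{\ub}\big]f .\label{eq:rowq}
\end{gather}
These rows exist, and the coefficients in (\ref{eq:rows}) are nonzero, because $L\geq2$ and $0\leq q\leq L$. All other terms in these rows are second derivatives of forbidden components. A second derivative has norm at most $Kn$ on polynomials of degree $n$. Each of the three expressions therefore has squared norm at most $Kn^2B_n$.

By axial symmetry, $f$ is a sum of monomials $f_a\propto(u\ub)^az^c$ with $2a+c=n$. The expressions (\ref{eq:rows}) give
\[
\sum_a\big[a(a-1)+ac\big]\|f_a\|^2\leq Kn^2B_n .
\]
For $n\geq3$ we have $a^2\leq2[a(a-1)+ac]$, since $a=1$ then implies $c\geq1$. It follows that
\[
\|\partial_u\partial_{\ub}f\|^2=\sum_aa^2\|f_a\|^2\leq Kn^2B_n .
\]
As $q^2\neq1$, expression (\ref{eq:rowq}) then gives the same bound for $\tau^4\|\partial_z^2f\|^2=\sum_ac(c-1)\|f_a\|^2$. Combining these bounds with
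\[
n(n-1)=2a(a-1)+2a^2+4ac+c(c-1)
\]
yields
\begin{equation}
A_n\leq KB_n\qquad(n\geq3).
\label{eq:high}
\end{equation}
The Helmholtz equation, $F^{(n)}=-\nabla^2F^{(n+2)}$, controls the remaining degrees:
\begin{equation}
A_1\leq KB_3,\qquad A_0+A_2\leq KB_4 .
\label{eq:low}
\end{equation}
In particular,
\begin{equation}
\mathcal A\leq A_0+K\eta^{-4}\mathcal B .
\label{eq:rest}
\end{equation}
Equations (\ref{eq:low}) and (\ref{eq:rest}) prove $\varepsilon\geq\eta^8/K$ for every field, including fields chosen to depend on $\eta$.

\textbf{Cancellation of the second order.} We use the harmonics $\mathcal Y_{lm}=\sqrt{4\pi/(2l+1)}\,Y_{lm}$ and abbreviate $G_l^J(m)=\av{L\,m;l\,0|J\,m}$. In the representation (\ref{eq:field}) of $F$, expand $e^{i\bn\cdot\br}$ in spherical waves and apply the standard identities~\cite{VMK}
\begin{gather*}
d^L_{ph}\,d^l_{q-p,0}=\sum_J\av{L\,p;l\,q{-}p|J\,q}\,G_l^J(h)\,d^J_{qh},\\
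G_l^J(-1)=(-1)^{L+l-J}G_l^J(1).
\end{gather*}
The even part of $F$ becomes
\begin{align}
F_p^{\rm even}&=\sum_{l\ \rm even}(2l+1)\,i^lj_l(r)\,\mathcal Y_{l,q-p}(\hat\br)\,X_{lp},\label{eq:waves}\\
X_{lp}&=\sum_J\alpha_J\,G_l^J(1)\,\av{L\,p;l\,q{-}p|J\,q}.\nonumber
\end{align}
Here $j_l$ is a spherical Bessel function, and
\[
\alpha_J=\sum_hh^{J-L}\int d^J_{qh}\,dg_h,\qquad J\geq\max(1,q),
\]
are the multipole amplitudes. We set $\alpha_0=0$. Any finite set of amplitudes is realized by the even field
\begin{equation}
dg_h=\tfrac14\sum_J(2J+1)\,h^{J-L}\alpha_J\,d^J_{qh}(\theta)\sin\theta\,d\theta .
\label{eq:pupil}
\end{equation}

The wave $l=0$ occurs only in $F_q$, and $F_q(0)=\alpha_L$. The condition $B_2=0$ means that $X_{2p}=0$ for all $p\neq q$. By orthogonality of the Clebsch-Gordan coefficients, this is equivalent to
\begin{equation}
\alpha_JG_2^J(1)=X_{2q}\,G_2^J(q)
\label{eq:cond}
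\end{equation}
for $\max(q,L-2)\leq J\leq L+2$. Up to nonzero factors independent of $m$, the coefficients $G_2^J(m)$ are~\cite{VMK}
\[
\begin{array}{ll}
\sqrt{[(L+2)^2-m^2][(L+1)^2-m^2]}, & J=L+2,\\[2pt]
m\sqrt{(L+1)^2-m^2}, & J=L+1,\\[2pt]
3m^2-\Lambda, & J=L,\\[2pt]
m\sqrt{L^2-m^2}, & J=L-1,\\[2pt]
\sqrt{[L^2-m^2][(L-1)^2-m^2]}, & J=L-2.
\end{array}
\]
None of them vanishes at $m=1$ unless $J=0$, which occurs in Eq.~(\ref{eq:cond}) only for $(L,q)=(2,0)$. In case (i), the conditions $B_2=0$ and $F_q(0)=1$ therefore hold exactly when
\begin{equation}
\alpha_J=\frac{3-\Lambda}{3q^2-\Lambda}\,\frac{G_2^J(q)}{G_2^J(1)}
\label{eq:alpha}
\end{equation}
over this range of $J$. Equations (\ref{eq:pupil}) and (\ref{eq:alpha}) give an explicit field whose forbidden amplitudes are all $O(r^4)$.

\textbf{Sharp coefficient.} For fields obeying Eq.~(\ref{eq:alpha}), the expansion $j_4(r)=r^4/945+\dots$ gives $F_p^{(4)}=r^4\mathcal Y_{4,q-p}X_{4p}/105$ for $p\neq q$. The least value of $B_4$ among them is
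\begin{equation}
C=\min\sum_{p\neq q}\frac{w_p\,\|r^4\mathcal Y_{4,q-p}\|^2}{105^2}\,|X_{4p}|^2 .
\label{eq:Cgeneral}
\end{equation}
This is a linear least-squares problem in the at most four amplitudes $\alpha_{L\pm3}$, $\alpha_{L\pm4}$. Its minimum is attained, and it is positive by Eq.~(\ref{eq:low}).

Take a fixed even minimizer $F$, and obtain the physical field by dividing its spectrum by the factor (\ref{eq:DW}). Then $\mathcal A\geq1$ and $\mathcal B=C\eta^8+O(\eta^{12})$. This is the upper bound in Eq.~(\ref{eq:main}).

For the lower bound, consider the finite-dimensional space of triples $(F^{(0)},F^{(2)},F^{(4)})$ of admissible vectors. On the subspace $B_2=0$ we have $A_0\leq B_4/C$. On a fixed complement of that subspace, $\sqrt{B_2}$ is a norm and so dominates $\sqrt{A_0}$ and $\sqrt{B_4}$ up to a constant. Splitting an arbitrary triple into these two parts gives
\[
\sqrt{A_0}\leq\sqrt{B_4/C}+K\sqrt{B_2}.
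\]
By the Cauchy-Schwarz inequality,
\[
A_0\leq(C^{-1}\eta^{-8}+K^2\eta^{-4})(\eta^8B_4+\eta^4B_2).
\]
With Eq.~(\ref{eq:rest}) we obtain $1/\varepsilon\leq C^{-1}\eta^{-8}+K\eta^{-4}$ for every field. This proves (i).

For $\tau=1$ the norm is rotation invariant. Since $r^4\mathcal Y_{44}=\sqrt{35/8}\,u^4$, we have $\|r^4\mathcal Y_{4m}\|^2=105$ for all $m$. With equal weights, passing to the coupled basis gives
\[
105\,C=\min_{\alpha,\lambda}\sum_J|x_J-\lambda y_J|^2,
\]
where $x_J=\alpha_JG_4^J(1)$ and $y_J=G_4^J(q)$. The minimization over $\lambda$ removes the component $p=q$. For the allowed $J\geq1$ with $|J-L|=4$ or $3$, the coefficient $G_4^J(1)$ is nonzero: it is a stretched coefficient, or $m=1$ times a nonzero factor, respectively~\cite{VMK}. These terms can be made to vanish by the choice of $\alpha_J$. Thus
\begin{equation}
C=\frac1{105}\Big[\sum x_J^2-\frac{(\sum x_Jy_J)^2}{\sum y_J^2}\Big],
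\label{eq:Ciso}
\end{equation}
with sums over the remaining $J$. Table~\ref{tab:cg} lists the entries for $L=2,3$. For $(L,q)=(2,2)$ we find $\sum x_J^2=10/33$, $\sum x_Jy_J=3/22$ and $\sum y_J^2=31/66$, so that $C=7/2790$.

\begin{table}[t]
\caption{Nonzero entries of Eq.~(\ref{eq:Ciso}).}
\label{tab:cg}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$(L,q)$ & $J$ & $\alpha_J$ & $G_4^J(1)$ & $G_4^J(q)$\\
\hline
$(2,2)$ & 2 & $1$ & $-4/\sqrt{126}$ & $1/\sqrt{126}$\\
 & 3 & $-\sqrt{5/8}$ & $-\sqrt{5/18}$ & $1/3$\\
 & 4 & $-\sqrt{1/8}$ & $-\sqrt{3/154}$ & $\sqrt{27/77}$\\
\hline
$(3,3)$ & 3 & $1$ & $1/\sqrt{198}$ & $1/\sqrt{22}$\\
 & 4 & $-\sqrt{189/125}$ & $-\sqrt{27/154}$ & $\sqrt{5/22}$\\
 & 5 & $-\sqrt{14/125}$ & $-11/\sqrt{1638}$ & $\sqrt{5/13}$\\
\hline
$(3,0)$ & 1 & $\sqrt{27/32}$ & $1/\sqrt{14}$ & $-2/\sqrt{21}$\\
 & 3 & $1$ & $1/\sqrt{198}$ & $2/\sqrt{22}$\\
 & 5 & $\sqrt{5/8}$ & $-11/\sqrt{1638}$ & $-\sqrt{20/91}$
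\end{tabular}
\end{ruledtabular}
\end{table}

\textbf{Exceptional lines.} The field (\ref{eq:pupil}) with $\alpha_J=\delta_{JL}$ has $A_0=1$ and $B_0=B_1=0$, so $\varepsilon_{\min}\leq K\eta^4$. For the converse, Eq.~(\ref{eq:rest}) shows that it suffices to prove $A_0\leq KB_2$. Put $f=F_q^{(2)}$, so that $F_q(0)=-\nabla^2f$.

If $3q^2=\Lambda$, expression (\ref{eq:rowq}) equals $(q^2-1)\nabla^2f$, and the bound follows. If $(L,q)=(2,0)$, it equals $(-\partial_z^2+4\partial_u\partial_{\ub})f$. In this case we also use $\sum_pd^2_{p0}d^2_{ph}=0$. Each function $e^{ip\varphi}d^2_{p0}(\theta)$ is a homogeneous quadratic polynomial in $\bn$, so this identity is a further homogeneous second-order equation for $F$. Its term $p=0$ is proportional to $(\partial_z^2-\partial_u\partial_{\ub})f$. The two combinations are independent. Hence both $\partial_z^2f$ and $\partial_u\partial_{\ub}f$ are bounded by $K\sqrt{B_2}$, which proves (ii).

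\textbf{Finite aperture.} Consider the Taylor polynomial through degree five of a single cone $(\theta,h)$ in Eq.~(\ref{eq:field}). It is an analytic function of $\theta$ with values in a finite-dimensional space. A linear functional that annihilates it for both helicities on an interval of angles does so at all angles. The cones in any interval therefore span the Taylor polynomials of all admissible vectors.

Choose finitely many such cones that form a basis. They remain a basis when each is replaced by a sufficiently narrow smooth annulus, which carries finite power. A combination of these annuli matches the even minimizer through degree five. Dividing by the factor (\ref{eq:DW}) does not change its angular support, and again $\mathcal A\geq1$ and $\mathcal B=C\eta^8+O(\eta^{12})$. The field used for (ii) is matched in the same way. This proves (iii).

\textbf{Single helicity and general fields.} A field of helicity $h$ obeys $DF=ihF$, so $DF^{(2)}=ihF^{(1)}$. With $f=F_q^{(2)}$, row $q-1$ gives $\|\partial_{\ub}f\|^2\leq K(B_1+B_2)$. This bounds $\partial_u\partial_{\ub}f$, and expression (\ref{eq:rowq}) then bounds $\partial_z^2f$. Hence $A_0\leq K(B_1+B_2)$, and Eq.~(\ref{eq:rest}) proves (iv).

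For a field without definite angular momentum, project onto the part with angular momentum $q$. This keeps one azimuthal Fourier component of each $\Omega_p$, namely that of order $q-p$. It cannot increase $\av{|\Omega_p|^2}$, and it leaves $\av{\Omega_q}$ unchanged. The bound stated in the main text follows from $|\av{\Omega_q}|^2\leq\av{|\Omega_q|^2}$ for the projected field.

\textbf{Quadrupole beams.} Let $L=q=2$, $s=\sin\theta$ and $t=\cos\theta$, and use cylindrical coordinates $(\rho,\phi,z)$. A single cone gives the known Bessel-beam amplitudes~\cite{Afanasev2013,Schulz}
\[
\Omega_p=d^2_{ph}(\theta)\,(ie^{i\phi})^{2-p}\,\BJ_{2-p}(s\rho)\,e^{itz}.
\]
The required moments are $\av{\rho^{2j}}=2^jj!\,\eta^{2j}$.

For $h=1$ we have $|d^2_{11}/d^2_{21}|=|2t-1|/s$, so $\varepsilon=w_1(2t-1)^2\eta^2/2+O(\eta^4)$. The limit $\theta\to0$ is the core of a wide LG$_0^1$ beam, where $|\Omega_1/\Omega_2|=\rho/2$ and the other components vanish. At $\theta=60^\circ$ the leading error comes from $|d^2_{01}/d^2_{21}|^2=2/3$ and $\BJ_2(s\rho)\simeq3\rho^2/32$, and equals $3w_0\eta^4/64$.

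Azimuthal polarization corresponds to
\[
d^2_{p1}+d^2_{p,-1}=(-s,\,t,\,0,\,t,\,s),\qquad p=2,\dots,-2 .
\]
The scheme of Ref.~\cite{Campbell} uses two such plane waves at $t=0$, crossing at $45^\circ$. It has $|\Omega_2|\propto|\cos(\boldsymbol\delta\cdot\br)|$ and $|\Omega_{-2}|\propto|\sin(\boldsymbol\delta\cdot\br)|$, where $\boldsymbol\delta$ is half the difference of the wave vectors and $|\boldsymbol\delta|=\sin(\pi/8)$. This gives its entry in Table~\ref{tab:fields}.

A standing wave of the two azimuthal cones $\pm t$ has $\Omega_0=0$ and
\begin{align*}
\Omega_2&=\BJ_0(s\rho)\cos tz,\\
\Omega_1&=(t/s)\,e^{i\phi}\,\BJ_1(s\rho)\sin tz,\\
\Omega_{-1}&=-(t/s)\,e^{3i\phi}\,\BJ_3(s\rho)\sin tz,\\
\Omega_{-2}&=-e^{4i\phi}\,\BJ_4(s\rho)\cos tz .
\end{align*}
At $t=0$, Weber's integral $\av{\BJ_n^2(\rho)}=e^{-\eta^2}I_n(\eta^2)$ gives Eq.~(\ref{eq:ring}). More generally, superpose these waves with a real profile $\gamma(t)$ such that
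\begin{equation}
\int\gamma\,dt=1,\qquad\int\gamma\,t^2dt=0,
\label{eq:profile}
\end{equation}
and put $\mu=\int\gamma\,t^4dt$. Then $\Omega_2(0)=1$ and, up to $O(r^6)$,
\begin{align*}
\Omega_1&=\mu\,e^{i\phi}(\rho^3z/16-\rho z^3/12),\\
\Omega_{-1}&=\mu\,e^{3i\phi}\rho^3z/48,\\
\Omega_{-2}&=-(1+\mu)\,e^{4i\phi}\rho^4/384 .
\end{align*}
For $\tau=1$ the error is
\[
\varepsilon=\Big[\frac{(7w_1+w_{-1})\mu^2}{48}+\frac{w_{-2}(1+\mu)^2}{384}\Big]\eta^8+O(\eta^{10}).
\]
Cones at $30^\circ$ and $60^\circ$ with weights $-1/2$ and $3/2$ satisfy Eq.~(\ref{eq:profile}) and have $\mu=-3/16$.

\textbf{Power.} The incident power is proportional to the squared angular spectrum integrated over directions. For the field (\ref{eq:pupil}) it is proportional to $\sum_J(2J+1)|\alpha_J|^2$. By orthogonality, the pure wave $J=L$ needs the least power of any field at a given $\Omega_q(0)=\alpha_L$. The three waves listed for $(2,2)$ in Table~\ref{tab:cg} need $(5+35/8+9/8)/5=2.1$ times as much. For $\tau=1$ and equal weights, their error coefficient is $[10/33-(3/22)^2]/105\approx2.7\times10^{-3}$.

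For the azimuthal standing wave, the power is proportional to $\int\gamma^2s^{-2}dt$. Let $M_j=\int_{\cos\theta_0}^1s^2t^jdt$. Orthogonal projection gives the minimum $1/M_0$ under the first condition of Eq.~(\ref{eq:profile}), and $1/(M_0-M_2^2/M_4)$ under both. For $\theta_0=60^\circ$ the moments $M_0,M_2,M_4$ are $5/24$, $47/480$ and $233/4480$, and the ratio of the two minima is 8.7. In general the ratio is the mean of $t^4$ divided by the variance of $t^2$, both with weight $s^2dt$. For small $\theta_0$ it is asymptotic to $18/\theta_0^4$.

\textbf{Mean intensity.} For an electric quadrupole transition, choose the normalization $\Omega_2=\partial_uE_+$ with $E_+=(E_x-iE_y)/\sqrt2$. Applying Eq.~(\ref{eq:hermite}) to $E_+$ and keeping only the monomial $u$ shows that every field obeys
\[
\av{|\mathbf E|^2}\geq\eta^2|\av{\Omega_2}|^2 .
\]
For $q=2$, the three circular components of $\mathbf E$ have winding numbers one, two and three. Hence $E_+=\Omega_2(0)\,u+O(r^2)$, and the other two components are $O(r^2)$. The LG beam and the $q=2$ fields constructed above therefore have the same field to first order in $\br$ at equal $\Omega_2(0)$. All of them attain the intensity bound up to a relative correction $O(\eta^2)$.

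\end{document}
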